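\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\J}{\mathcal{J}}

\title{Regular word equations with constraints in a finite monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that, for each finite monoid $M$, a solvable regular word equation
with constraints in $M$ has a solution of singly exponential length, and that
solvability is NP-complete. The same holds for quadratic systems with a linear
side. The main step is a polynomial bound for the diameter of Rauzy diagrams
labelled by a finite group.
\end{abstract}

\section{Introduction}

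A word equation $U=V$ is a pair of words in variables and in constants from a
finite alphabet $\Sigma$. A solution is a substitution $h$ of words in
$\Sigma^*$ for the variables such that $h(U)=h(V)$. By \emph{constraints in a
finite monoid} $M$ we mean a homomorphism $\mu\colon\Sigma^*\to M$ and, for
each variable $x$, a requirement
\[ \mu(h(x))\in M_x, \qquad\text{where } M_x\subseteq M. \]
Membership in any fixed finite list of regular languages can be expressed with
a fixed $M$. A system of equations is \emph{quadratic} if each variable occurs
at most twice. It has a \emph{linear side} if each variable occurs at most
once in all the right-hand sides together. The basic examples with both
properties are the \emph{regular} equations, in which each variable occurs at
most once on each side. The \emph{size} of a system is its total length plus
the number of equations.

It is conjectured that shortest solutions of word equations have singly
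exponential length, which would put solvability in NP (\cite{pr}). When
constraints are given by automata in the input, the problem is PSPACE-complete
even for quadratic equations (\cite{dr}). The natural form of the conjecture
with constraints therefore fixes the monoid (compare \cite{djk}).

Day and Manea proved the conjecture for regular equations without constraints
(\cite{dm}), and Yonemoto extended their result to quadratic equations with a
linear side, again without constraints (\cite{yon}). Constraints were
considered in \cite{dmn} for regular equations whose variables appear in the
same order on both sides. Our result allows any order and any finite monoid.

\begin{thm}\label{main}
For every finite monoid $M$ there is a constant $c$ with the following
property. If a quadratic system of size $n\geq 2$ with a linear side and with
constraints in $M$ has a solution, then it has one in which every variable has
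length at most $2^{n^c}$. For fixed $M$, solvability of such systems is in NP.
\end{thm}

We do not settle the conjecture for general equations, or for quadratic
systems without a linear side.

Day and Manea replace a long sequence of Nielsen transformations by a short
one that ends at the same equation. With constraints this is not enough, since
the two sequences act differently on the exponentially many assignments of
elements of $M$ to the variables. We first reduce from $M$ to its subgroups.
We then use Dehn twists to bring every assignment to one of polynomially many
normal forms.

Regular equations are NP-hard without constraints (\cite{dmn}), so we obtain

\begin{cor}
For every finite monoid $M$, solvability of regular word equations with
constraints in $M$ is NP-complete. Here $\Sigma$, $\mu$ and the sets $M_x$ are
part of the input.
\end{cor}

\noindent
Taking $M=\mathbb{Z}/m$ and guessing the residues of the lengths gives

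\begin{cor}
For fixed $m$, solvability of a quadratic system with a linear side, together
with linear congruences modulo $m$ on the lengths of the variables, is in NP.
\end{cor}

\section{Labelled Rauzy diagrams}

Let $X$ be a set of $n\geq 2$ letters. A \emph{pair} $\pi$ consists of two
orderings of $X$, called row $0$ and row $1$. It is \emph{irreducible} if no
proper nonempty subset of $X$ is an initial segment of both rows. In the
\emph{Rauzy move} of type $\varepsilon\in\{0,1\}$, the first letter $x$ of row
$\varepsilon$ is the \emph{winner} and the first letter $y$ of row
$1-\varepsilon$ is the \emph{loser}. The move takes $y$ from the front of row
$1-\varepsilon$ and puts it immediately before $x$ in that row. Moves preserve
irreducibility and the last letter of each row. The pairs obtained by moves
from an irreducible pair form its \emph{Rauzy class}.

Two known results are needed. The first is due to Rauzy (\cite{rauzy}). The
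second is the diameter bound of Day and Manea (\cite{dm}), applied to the
regular equation whose sides are the two rows. Its length-preserving Nielsen
transformations are exactly the Rauzy moves.

\begin{thm}\label{known}
\begin{enumerate}
\item Every Rauzy class contains a \emph{standard} pair, that is, one of the
form $(zAw,\ wBz)$, where $z,w$ are letters and $A,B$ are words.
\item There is a polynomial $q$ such that every pair in the Rauzy class of an
irreducible pair $\pi$ on $n$ letters is obtained from $\pi$ by at most $q(n)$
moves.
\end{enumerate}
\end{thm}

Fix a finite group $H$ and elements $c_x^0,c_x^1\in H$ for each $x\in X$.

\begin{defn}\label{state}
A \emph{state} is an irreducible pair together with a \emph{label} $g_x\in H$
for each $x\in X$. A move of type $\varepsilon$ with winner $x$ and loser $y$
acts on the pair as above, and replaces
\[ g_x \quad\text{by}\quad u^{-1}g_x, \qquad\text{where }
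u=g_y\,c_y^{1-\varepsilon}. \]
The other labels do not change. States and moves form the \emph{labelled Rauzy
diagram}. The \emph{potential} $p_x^\varepsilon$ is the product, from left to
right, of the elements $g_tc_t^\varepsilon$ over the letters $t$ before $x$ in
row $\varepsilon$. We put
\[ a_x=p_x^1(p_x^0)^{-1},\qquad \gamma_x=(p_x^0)^{-1}p_x^1,\qquad
K=\langle a_x : x\in X\rangle. \]
\end{defn}

The aim of this section is the following bound.

\begin{thm}\label{diam}
There is a polynomial $Q$, depending only on $|H|$, such that any state can be
taken to any other state in its connected component by at most $Q(n)$ moves.
\end{thm}

Suppose that the winner $x$ of a move of type $\varepsilon$ is preceded by $k$
letters in the other row. Making this move $k$ times, a \emph{full turn},
restores the pair and replaces $g_x$ by $(p_x^{1-\varepsilon})^{-1}g_x$. Since
$p_x^{1-\varepsilon}$ does not involve $g_x$, $|H|$ full turns restore the
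state. Thus every move can be undone by fewer than $n|H|$ moves. It is
therefore enough to bound \emph{distance} in the underlying undirected graph.

\begin{lem}\label{inv}
\begin{enumerate}
\item A move does not change $\gamma_t$ if $t$ is neither winner nor loser.
\item Fix a pair $\pi$ and a letter $t$ that is not first in row $0$. The set
\[ \Omega_t=(p_t^0)^{-1}K\,p_t^0\,g_t \]
is the same for all states with pair $\pi$ in a given component.
\end{enumerate}
\end{lem}

\begin{proof}
Put $e_t^\delta=p_t^\delta g_t$, so that $a_t=e_t^1(e_t^0)^{-1}$. Consider the
move in Definition~\ref{state}. It multiplies every $e_t^\delta$ on the left
by $u^{-1}$, with one exception: $e_y^{1-\varepsilon}$ is multiplied by
$u^{-1}p_x^{1-\varepsilon}$. This gives (1).

As $p_x^\varepsilon=1$, we have $p_x^{1-\varepsilon}=a_x^{\pm1}$. Hence $a_t$
becomes $u^{-1}a_tu$ for $t\neq y$, while $a_y$ becomes $u^{-1}a_xa_yu$ or
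$u^{-1}a_ya_xu$. So $K$ becomes $u^{-1}Ku$, and each set $Ke_t^0$ becomes
$u^{-1}Ke_t^0$. The sets $(e_s^0)^{-1}Ke_t^0$ are therefore constant on a
component. If $s$ immediately precedes $t$ in row $0$, then
$p_t^0=e_s^0c_s^0$ and $\Omega_t=(c_s^0)^{-1}(e_s^0)^{-1}Ke_t^0$.
\end{proof}

The \emph{twist} $T_x$ replaces $g_x$ by $\gamma_xg_x$ and keeps the pair and
the other labels. It corresponds to a Dehn twist of the kind used to study
Rauzy--Veech groups (see \cite{amy}). Since
$p_x^\varepsilon\gamma_x=a_xp_x^\varepsilon$ for both values of $\varepsilon$,
the effect of $T_x^{\pm1}$ on potentials is
\begin{equation}\label{rule}
p_t^\varepsilon\ \longmapsto\
\begin{cases}
a_x^{\pm1}p_t^\varepsilon & \text{if $t$ comes after $x$ in row $\varepsilon$,}\\
p_t^\varepsilon & \text{otherwise.}
\end{cases}
\end{equation}
We compose twists from right to left.

\begin{lem}\label{twist}
If the pair of a state $s$ is standard, then $T_xs$ is at distance at most
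$3n$ from $s$, for every letter $x$.
\end{lem}

\begin{proof}
Let the pair be $(zAw,\ wBz)$. A full turn with winner $z$ is $T_z^{-1}$. For
$x\neq z$, let $z$ win until $x$ is first in row $1$. These moves neither use
nor change $g_x$, and they preserve $\gamma_x$ by Lemma~\ref{inv}. So they
commute with $T_x$. Now $p_x^1=1$, and a full turn with winner $x$ is $T_x$.
Finally, follow the initial moves backwards.
\end{proof}

\begin{ex}
The next lemma is easiest to see for the pair
$(z\alpha\beta w,\ w\alpha\beta z)$ with all $c_x^\varepsilon=1$. Here
$a_\alpha=a_\beta$. The product $T_\alpha T_\beta^{-1}$ multiplies $g_\alpha$
on the left by $g_z^{-1}g_w$, and it preserves $g_z$, $g_w$ and
$g_\alpha g_\beta$. Its conjugate $T_z^{-1}T_\alpha T_\beta^{-1}T_z$ preserves
the same three elements, but multiplies $g_\alpha$ by
$g_z^{-1}(g_\alpha g_\beta)^{-1}$. In topological terms, the point between
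$\alpha$ and $\beta$ is pushed around two generating loops of a torus. This
changes $g_\alpha$ at no cost to any letter other than $\beta$.
\end{ex}

A \emph{core} of a state with standard pair $(zAw,\ wBz)$ is a set
$C\subseteq X$ such that $z\in C$ and the elements $a_x$, $x\in C$, generate
$K$. Choosing one letter for each value of $a_x$ gives a core with
$|C|\leq|H|$.

\begin{lem}\label{push}
Let $s$ be a state with standard pair and core $C$. Let
$\alpha,\beta\notin C$ satisfy $a_\alpha=a_\beta$. Suppose that in each row
$\alpha$ comes before $\beta$ and no letter of $C$ lies between them. Then at
most $6|H|$ twists and inverse twists change $g_\alpha$ to any prescribed
element of $\Omega_\alpha$, with no net change to labels other than $g_\alpha$
and $g_\beta$.
\end{lem}

\begin{proof}
Call a state with this pair \emph{balanced} if $a_\alpha=a_\beta$. By the
\emph{core data} we mean the labels of the letters of $C$ and the potentials
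of the letters of $C\cup\{\alpha\}$. By \eqref{rule}, a twist $T_x^{\pm1}$
with $x\in C$ preserves balance, and its effect on the core data depends only
on the core data.

On a balanced state, $P=T_\alpha T_\beta^{-1}$ multiplies by $a_\alpha$ the
potentials of the letters after $\alpha$, up to and including $\beta$, and
fixes all other potentials. So $P$ preserves balance and the core data. It
multiplies $g_\alpha$ on the left by $\gamma_\alpha$.

Let $R$ be a product of twists in letters of $C$. It follows that $R^{-1}PR$
preserves balance and the core data, changes only the labels $g_\alpha$ and
$g_\beta$, and multiplies $g_\alpha$ on the left by the value of
$\gamma_\alpha$ at $Rs$. This multiplier depends only on $R$ and the core
data, so it stays the same when such operations are composed. Let $L$ be the
group generated by the multipliers for
\[ R=1,\quad T_z,\quad T_x,\quad T_zT_x \qquad (x\in C,\ x\neq z). \]

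The letter $z$ is first in row $0$ and last in row $1$. Hence $T_z$ multiplies
$\gamma_\alpha$ on the left by the inverse of
$(p_\alpha^0)^{-1}a_zp_\alpha^0$. Thus $L$ contains the values of this last
element at $s$ and at each $T_xs$. Write $p$ for $p_\alpha^0$ at $s$, and take
$a_x,a_z$ at $s$ too. By \eqref{rule}, $T_x$ replaces $a_z$ by $a_xa_z$, and
either fixes $p$ or replaces it by $a_xp$. So $L$ contains $p^{-1}a_zp$ and
one of $p^{-1}a_xa_zp$ and $p^{-1}a_za_xp$. Therefore $L\supseteq p^{-1}Kp$.

Every element of $L$ is a product of fewer than $|H|$ multipliers, and each
operation $R^{-1}PR$ uses at most six twists.
\end{proof}

A standard pair $(zAw,\ wBz)$ is \emph{piecewise reversing} if
\[ A=D_1\cdots D_k,\qquad B=\overline{D_1}\cdots\overline{D_k}, \]
where the bar denotes reversal of a word. The $D_i$ are its \emph{blocks}. The
following lemma is due to Fickenscher (\cite{fick}); we include a proof.

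\begin{lem}\label{blocks}
Every Rauzy class contains a piecewise reversing pair.
\end{lem}

\begin{proof}
Start with a standard pair. Suppose $A=A_1\alpha A_2\beta A_3$ and
$B=B_1\alpha B_2\beta B_3$. Let $z$ win until $\beta$ is first in the other
row. Then let $\beta$ win until $\alpha$ is first, $\alpha$ until $w$ is
first, and $w$ until $z$ is first. The result is the standard pair with
\[ A=A_1\beta A_3\alpha A_2,\qquad B=B_1\beta B_3\alpha B_2. \]
Call this the switch at $(\alpha,\beta)$. It does not disturb initial blocks
that contain neither letter. By induction it is enough to produce one initial
block by switches.

Let $a$ and $b$ be the first letters of $A$ and $B$. If $a=b$, this letter is
a block. Otherwise write $A=aA'bA''$ and $B=bB'aB''$. If a letter $t$ lies in
$A'$ but not in $B'$, switch at $(a,t)$. If $t$ lies in $B'$ but not in $A'$,
switch at $(b,t)$. If $t$ precedes $t'$ in both $A'$ and $B'$, switch at
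$(t,t')$. In each case the new first letters are distinct and $|A'|+|B'|$
decreases. When no case applies, $B'=\overline{A'}$ and $aA'b$ is a block.
\end{proof}

Lemma~\ref{push} does not apply to two letters of the same block. Inside a
block we use a braid group action instead, collecting equal entries as in the
Conway--Parker argument (see \cite{fv}).

\begin{lem}\label{sort}
Let $x_1\cdots x_r$ be a block. Using at most $3r^3$ twists and inverse twists
in its letters, we can arrange that the sequence $(a_{x_1},\dots,a_{x_r})$
consists of at most $|H|$ constant runs. Labels and potentials of letters
outside the block are unchanged.
\end{lem}

\begin{proof}
Let $(a,b)=(a_{x_j},a_{x_{j+1}})$. Apply $T_{x_j}$, then $T_{x_{j+1}}$, then
$T_{x_j}^{-1}$. By \eqref{rule},
\[ (a,b)\mapsto(a,\ ba^{-1})\mapsto(b,\ ba^{-1})\mapsto(b,\ ba^{-1}b). \]
The two letters are adjacent in both rows. So each potential of another letter
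is either untouched or multiplied by $b^{-1}(ba^{-1})a=1$.

We can thus move an entry $b$ to the left, keeping its value and applying the
map $a\mapsto ba^{-1}b$ to the entries that it passes. A run which is passed
entirely remains constant. If there are more than $|H|$ runs, two of them have
the same value. Move the entries of the later one, one at a time, to join the
earlier one. This takes at most $r^2$ steps and lowers the number of runs.
\end{proof}

The pigeonhole step below is in the spirit of the stabilization argument for
homomorphisms from surface groups to a finite group in \cite{dt}.

\begin{proof}[Proof of Theorem~\ref{diam}]
Fix a component, and a piecewise reversing pair $\pi=(zAw,\ wBz)$ in the
underlying Rauzy class. For each letter $t$ of $A$ choose
$\omega_t\in\Omega_t$. By Lemma~\ref{inv}, one choice serves for all states
with pair $\pi$ in the component. Call $t$ \emph{settled} if $g_t=\omega_t$.
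Put
\[ m=|H|\,(|H|+1)^2+|H|. \]

By Theorem~\ref{known}, every state in the component is within distance $q(n)$
of a state with pair $\pi$. Suppose that more than $m$ blocks contain an
unsettled letter. Choose one such letter from each, choose a core $C$ with
$|C|\leq|H|$, and discard the chosen letters that lie in $C$. Among those that
remain there are two, $\alpha$ and $\beta$, with $a_\alpha=a_\beta$ and with
the same number of core letters before them in each row. They lie in different
blocks, so we may assume that $\alpha$ precedes $\beta$ in both rows.
Lemma~\ref{push} settles $\alpha$ and does not disturb any settled letter.

After at most $n$ repetitions, all unsettled letters lie in a set of at most
$m$ blocks. Apply Lemma~\ref{sort} to each of these blocks, and call any state
obtained in this way \emph{normal}. By Lemma~\ref{twist}, every state in the
component is within distance
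\[ D=q(n)+3n\,(6|H|n+3mn^3) \]
of a normal state.

We count the normal states. In a block $x_1\cdots x_r$, the letter $x_{j-1}$
immediately follows $x_j$ in row $1$. Hence, for $j\geq2$,
\[ a_{x_{j-1}}\,p^0_{x_{j-1}}=a_{x_j}\,p^0_{x_j}\,g_{x_j}\,c^1_{x_j}. \]
This determines $g_{x_j}$ from $a_{x_{j-1}}$, $a_{x_j}$ and the labels of the
letters before $x_j$ in row $0$. Reading row $0$ from left to right, we see
that a normal state is determined by $g_z$ and $g_w$, the set of at most $m$
blocks, and, for each of these, the label $g_{x_1}$ and a sequence with at most
$|H|$ runs. So the number of normal states is at most
\[ N=|H|^2\,\bigl((n+1)\,|H|\,(n|H|)^{|H|}\bigr)^m. \]

Two states on a geodesic that are more than $2D$ apart cannot be within
distance $D$ of the same normal state. Hence the undirected diameter is less
than $N(2D+1)$, and we may take $Q(n)=n|H|\,N(2D+1)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

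We will use some standard facts about a finite monoid $M$ (see \cite{howie}).
Elements $r,s$ lie in the same \emph{$J$-class} if $MrM=MsM$. Let $\J$ be such
a class.
\begin{enumerate}
\item[(J1)] If $v_1$ is a factor of $v_2$, $v_2$ is a factor of $v_3$, and
$\mu(v_1),\mu(v_3)\in\J$, then $\mu(v_2)\in\J$.
\item[(J2)] If $r,rs\in\J$, then $rM=rsM$.
\item[(J3)] (Rees) Suppose that $\J$ contains a product of two of its
elements. Then $\J=I\times H\times\Lambda$ for a group $H$, and there is a
matrix $(\theta_{\lambda i})$ over $H\cup\{0\}$ with no zero row or column such
that
\[ (i,g,\lambda)(i',g',\lambda')=(i,\ g\,\theta_{\lambda i'}\,g',\ \lambda') \]
when $\theta_{\lambda i'}\neq0$. Otherwise the product is not in $\J$. Elements
$r,s\in\J$ satisfy $rM=sM$ exactly when their first coordinates agree.
\end{enumerate}

Take a solution $h$. Give each variable the \emph{label} $\mu(x)=\mu(h(x))$,
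and erase the variables with empty value. From now on a solution is required
to respect labels. Replace $M$ by the image of $\mu$, adjoin a new zero, and
add a constant $\#$ with $\mu(\#)=0$. No variable can now contain $\#$, so the
system $U_j=V_j$ is equivalent to the single equation
$U_1\#U_2\#\cdots=V_1\#V_2\#\cdots$. We write it as $U=V$, and let $n$ denote
its length, which is at most twice the original size.

Let $x$ be the first letter of one side of a labelled equation and $y$ the
first letter of the other. A \emph{step} is one of the following Nielsen
transformations.
\begin{enumerate}
\item[(a)] If $x=y$, delete the first letter of each side.
\item[(b)] If $x\neq y$, $x$ is a variable and $\mu(x)=\mu(y)$, substitute $y$
for $x$ and delete the first letter of each side.
\item[(c)] If $x\neq y$ and $x$ is a variable, substitute $yx$ for $x$ and
delete the first letter of each side. Give $x$ any new label $r$ such that
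$\mu(y)r$ is its old label.
\end{enumerate}
A solution of the new equation gives a solution of the old one. If a variable
has disappeared and needs a value, we use a word of length less than $|M|$ with
the right label. Thus a path of $\ell$ steps to the empty equation gives a
solution in which all lengths are at most $2^\ell|M|$.

Steps preserve the properties of being quadratic and having a linear side, and
do not increase the length. So the labels, the erased variables and such a path
form a certificate that can be checked in time polynomial in $n$ and $\ell$.
Both parts of the theorem follow once we find a path of polynomial length.

The solution $h$ determines a path to the empty equation. If the first letters
differ, use (b) when their values have equal length, and otherwise use (c) with
$x$ the letter of longer value. The equation at time $t$ has a solution $h_t$
with nonempty values, which supplies its labels. In case (c),
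$h_t(x)=h_t(y)h_{t+1}(x)$.

Call a step of type (c) a \emph{rotation} if $x$ occurs on both sides. It takes
the first letter $y$ of one side and puts it immediately before $x$ on that
side. We call $x$ the winner, and follow individual occurrences of letters
through rotations. For an occurrence $o$, let $W_t(o)$ be the image under $h_t$
of the prefix of its side that ends with $o$. Given a $J$-class $\J$, call $o$
\emph{good} if the label of its letter and $\mu(W_t(o))$ both lie in $\J$. A
subpath is \emph{tame} if it consists of rotations and, for some $\J$, the set
of good occurrences is constant and contains both occurrences of every winner.

\begin{lem}\label{tame}
The path determined by $h$ is a concatenation of $O(n^2|M|^2)$ single steps and
tame subpaths.
\end{lem}

\begin{proof}
Rotations preserve $|UV|+|V|$. Since the right side is linear, every other step
decreases it. So there are at most $2n$ other steps. The value of a variable is
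only ever replaced by a suffix, so the ideal generated by its label can only
grow. Hence at most $n|M|$ steps change the $J$-class of a label. Cut the path
at all these steps.

If two consecutive rotations have different winners, the first winner loses to
the second. So along each remaining piece the ideal generated by the winner's
label can only shrink. After at most $|M|$ further cuts in each piece, we may
assume that the labels of all its winners lie in one class $\J$.

Consider a rotation in such a piece, with winner $x$ and loser $y$. For every
occurrence $o$ except the one that moves,
\begin{equation}\label{prefix}
W_t(o)=h_t(y)\,W_{t+1}(o).
\end{equation}
Such an $o$ is good at time $t$ if and only if it is good at time $t+1$. One
direction is (J1). For the other, $W_{t+1}(o)$ and $h_{t+1}(x)$ are prefixes of
the same word, so by (J2) their images generate the same right ideal.
Multiplying by $\mu(y)$, we find that the same is true of $W_t(o)$ and
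$h_t(x)$, and so $\mu(W_t(o))\in\J$.

An occurrence with label in $\J$ which is first on its side is good. Therefore
an occurrence which is not good never becomes good within the piece. Call a
rotation \emph{wasteful} if the other occurrence $o$ of its winner is not good.
If a rotation is not wasteful, the moving occurrence lands before a good one,
so by (J1) the set of good occurrences does not change.

It remains to bound the number of wasteful rotations. Let one take place at
time $t$, placing an occurrence $o'$ of $y$ before the occurrence $o$ of $x$.
Suppose that $o'$ is first on its side at some later time in the piece, and let
$t'$ be the earliest such time. By \eqref{prefix},
\[ W_{t'}(o)=W_{t'}(o')\,h_{t+1}(x)=h_{t'}(y)\,h_{t+1}(x). \]
This is a suffix of $h_t(x)$. By (J1), $o$ is then good, a contradiction. So
each occurrence moves in at most one wasteful rotation, and cutting at these at
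most $n$ steps leaves tame subpaths.
\end{proof}

It is now enough to replace each tame subpath by a path of polynomial length
between the same labelled equations. Cutting at the first and last changes of
winner leaves at most three parts, each of one of two kinds.

\medskip
{\bf Case 1.} The winner does not change. Only its label and the cyclic
rotation of one prefix vary, so at most $n|M|$ labelled equations occur.
Removing closed loops leaves a path of length less than $n|M|$.

\medskip
{\bf Case 2.} The part begins and ends at a change of winner. Let $E$ be its
first equation, and let $X$ be the set of variables with a good occurrence on
each side. The sides of $E$ begin with two different letters of $X$. The orders
in which $X$ appears on the two sides form a pair. Attach to each occurrence of
a letter of $X$ the maximal word in other letters that follows it, its
\emph{tail}.

Letters outside $X$ never win. So when $y\in X$ loses to $x$, the letters of
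its tail lose to $x$ next. The part therefore breaks into Rauzy moves, each
made of at most $n$ rotations, in which tails travel with their letters. These
moves involve only the smallest nonempty common initial segment of the two
rows. Replacing $X$ by that segment, we may assume that the pair is
irreducible. We still have $|X|\geq2$.

Let $yvt$ be a factor of side $\varepsilon$ of $E$, where $y,t\in X$ and $v$ is
the tail of $y$. By (J1), $\mu(yv)$ and $\mu(yvt)$ lie in $\J$. So (J3)
applies. Write $\mu(x)=(i_x,g_x,\lambda_x)$ for $x\in X$. By (J2),
$\mu(yv)=(i_y,g_yd,\lambda')$ for some $d$ and $\lambda'$. Every element
$(i,g,\lambda_y)$ is obtained from $\mu(y)$ by left multiplication by an
element of $\J$, and hence
\[ (i,g,\lambda_y)\,\mu(v)=(i,\ gd,\ \lambda')\qquad\text{for all } i,g. \]
Define
\[ j_y^\varepsilon=i_t,\qquad c_y^\varepsilon=d\,\theta_{\lambda' i_t}\in H. \]
For the last letter $y$ of row $\varepsilon$, which never moves, put
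$c_y^\varepsilon=1$. These elements define a labelled Rauzy diagram.

Reorder the letters of $X$ in $E$, with their tails, according to a pair in the
Rauzy class, and give them labels $(i_x,g_x,\lambda_x)$ with $\lambda_x$ as in
$E$. Call the resulting labelled equation \emph{admissible} if
\begin{enumerate}
\item[(i)] $i_t=j_y^\varepsilon$ whenever $t$ immediately follows $y$ in row
$\varepsilon$, and
\item[(ii)] the labels of the two first letters have the same first coordinate.
\end{enumerate}
By (J2), $E$ is admissible. Every letter has a predecessor in at least one row,
so an admissible equation is determined by its state, that is, by the pair and
the elements $g_x$.

Take an admissible equation and a move of type $\varepsilon$ on its state, with
winner $x$ and loser $y$. Let $v$ be the tail of the losing occurrence, and put
\[ r=\bigl(j_y^{1-\varepsilon},\ (g_yc_y^{1-\varepsilon})^{-1}g_x,\
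\lambda_x\bigr). \]
Since $i_y=i_x$, we have $\mu(yv)\,r=\mu(x)$. So the move is realized by $|yv|$
rotations, in which $x$ receives the labels $\mu(v')r$ for the successive
suffixes $v'$ of $v$.

The new equation is admissible. If $x$ immediately followed $y$ in row
$1-\varepsilon$, neither the pair nor any first coordinate has changed.
Otherwise, $y$ is now followed by $x$, whose first coordinate is
$j_y^{1-\varepsilon}$. The old predecessor of $x$ is followed by $y$, and $i_y$
is the old $i_x$. The new first letter of row $1-\varepsilon$ is the old
successor of $y$, whose first coordinate is also $j_y^{1-\varepsilon}$.

The path determined by $h$ makes exactly these choices. Indeed, after a Rauzy
move the label $r'$ that it gives to $x$ lies in $\J$ and satisfies
$\mu(yv)\,r'=\mu(x)$. By (J2), $r'$ has the same first coordinate as the label
of the other first letter, which is $j_y^{1-\varepsilon}$. The multiplication
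rule in (J3) then forces $r'=r$.

The two ends of the part are therefore admissible equations whose states lie in
one component. By Theorem~\ref{diam}, at most $Q(|X|)$ moves lead from the first
state to the last. They are realized by at most $n\,Q(|X|)$ steps between the
same two labelled equations. As $|X|\leq n$ and $|H|\leq|M|$, this is bounded
by a polynomial in $n$ depending only on $|M|$.

\medskip
With Lemma~\ref{tame}, the two cases give a path of polynomial length to the
empty equation, as required.
\qed

\begin{thebibliography}{DMN17}

\bibitem[AMY18]{amy}
A.~Avila, C.~Matheus and J.-C.~Yoccoz,
\emph{Zorich conjecture for hyperelliptic Rauzy--Veech groups},
Math. Ann. \textbf{370} (2018).

\bibitem[DM20]{dm}
J.~D.~Day and F.~Manea,
\emph{On the structure of solution sets to regular word equations},
ICALP 2020, LIPIcs \textbf{168}.

\bibitem[DMN17]{dmn}
J.~D.~Day, F.~Manea and D.~Nowotka,
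\emph{The hardness of solving simple word equations},
MFCS 2017, LIPIcs \textbf{83}.

\bibitem[DJK16]{djk}
V.~Diekert, A.~Je\.z and M.~Kufleitner,
\emph{Solutions of word equations over partially commutative structures},
ICALP 2016, LIPIcs \textbf{55}.

\bibitem[DR99]{dr}
V.~Diekert and J.~M.~Robson,
\emph{Quadratic word equations},
in Jewels are Forever, Springer, 1999.

\bibitem[DT06]{dt}
N.~M.~Dunfield and W.~P.~Thurston,
\emph{Finite covers of random 3-manifolds},
Invent. Math. \textbf{166} (2006).

\bibitem[Fic16]{fick}
J.~Fickenscher,
\emph{A combinatorial proof of the Kontsevich--Zorich--Boissy classification of
Rauzy classes},
Discrete Contin. Dyn. Syst. \textbf{36} (2016).

\bibitem[FV91]{fv}
M.~D.~Fried and H.~V\"olklein,
\emph{The inverse Galois problem and rational points on moduli spaces},
Math. Ann. \textbf{290} (1991).

\bibitem[How95]{howie}
J.~M.~Howie,
\emph{Fundamentals of Semigroup Theory},
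Oxford University Press, 1995.

\bibitem[PR98]{pr}
W.~Plandowski and W.~Rytter,
\emph{Application of Lempel--Ziv encodings to the solution of word equations},
ICALP 1998, Lecture Notes in Comput. Sci. \textbf{1443}.

\bibitem[Rau79]{rauzy}
G.~Rauzy,
\emph{\'Echanges d'intervalles et transformations induites},
Acta Arith. \textbf{34} (1979).

\bibitem[Yon26]{yon}
Y.~Yonemoto,
\emph{Quadratic word equations with a linear side: polynomial Nielsen graph
diameter and NP-completeness},
arXiv:2609.21785.

\end{thebibliography}

\end{document}
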